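\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
	\newtheorem{theorem}[remark]{Theorem}
	\newtheorem{proposition}[remark]{Proposition}
	\newtheorem{lemma}[remark]{Lemma}
\theoremstyle{definition}
	\newtheorem{definition}[remark]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dem}{\mathsf{d}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\br}{\bar\rho}
\newcommand{\bv}{\bar v}
\newcommand{\mm}{\mathfrak{m}}
\numberwithin{equation}{section}

\begin{document}

\title[]{The local limit of nonlocal transport equations on networks}
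\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In order to derive the junction rules of macroscopic traffic flow from the behaviour of the drivers, we study a nonlocal transport equation on an oriented network as the look-ahead distance $\eps$ tends to zero. For a class of networks containing every network of identical roads made of merges and diverges, we prove that the measure-valued solutions converge to the entropy solution of the Lighthill--Whitham--Richards model with an explicit junction rule: Daganzo's merge, with priorities proportional to the capacities, and the first-in-first-out diverge, with a flux limiter given in closed form. The error on the cumulative distributions is $O(\eps^{1/3})$, uniformly with respect to the monotone kernel and to the data. We also show that uniform convergence fails at a crossing of identical roads with two entries and two exits, whatever local model is taken as the limit.
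\end{abstract}

\maketitle

\section{Introduction}
Over the last decade much attention has been paid to traffic models in which a driver chooses the speed according to an average of the density within a distance $\eps$ ahead, see e.g.\ \cite{BG}. The basic question about these models is whether they reduce, as $\eps\to0^+$, to the Lighthill--Whitham--Richards (LWR) equation $\p_t\rho+\p_xf(\rho)=0$. For general nonlocal conservation laws the answer is negative \cite{CCS}. For traffic on the real line it is positive: we refer to \cite{BS} for the exponential kernel, to \cite{CCMS} for convex kernels and to \cite{CDH} for piecewise constant or strictly monotone ones. Recently Keimer and Pflug \cite{KP26} obtained weak convergence for general monotone kernels by passing to the Hamilton--Jacobi equation for the primitive of the density.

On a network the question has a different character, because there is no single candidate for the limit. The LWR equation has to be completed by a rule at each junction, and many rules have been postulated \cite{CGP,Dag95,Jin10}. Some of them have been derived from vanishing viscosity \cite{ACD}, or from follow-the-leader dynamics at a bifurcation \cite{CF} and at a merge regulated by a traffic light \cite{Car}. Nonlocal models on networks were introduced by Camilli, De Maio and Tosin \cite{CDT} and, with other couplings, in \cite{FGO,KPP}. Their local limit has been explored numerically for a single road with a discontinuity \cite{CCV}, and proved for a single road whose speed contains a discontinuous, one-sided Lipschitz factor \cite{KP23}. We are not aware of any convergence result at a vertex where roads merge or split.

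The purpose of this paper is to find the local limit of the model in \cite[Section 5]{CDT}. We consider
\begin{equation}\label{eq:nl}
\begin{gathered}
\p_tm+\p_x(v[m_t]m)=0\qquad\text{in }\G\times[0,T],\\
v[m](x)=V_i\Big(\int_x^{L_i}\eta(y-x)\,dm^i(y)+\sum_j\alpha_{ij}\int_{e_j}\eta(L_i-x+y)\,dm^j(y)\Big),\qquad x\in e_i=[0,L_i],
\end{gathered}
\end{equation}
where $\eta$ is a nonincreasing probability density supported in $[0,\eps]$, the sum runs over the arcs which follow $e_i$, and the $\alpha_{ij}$ are weights. A fraction $p_j$ of the mass which reaches a junction is passed to the outgoing arc $e_j$. Nothing else is prescribed there: the model has no priority rule and no capacity constraint, and drivers on different incoming roads do not see each other.

We prove that the limit is the LWR model with fluxes $f_j(\rho)=\rho V_j(\rho)$ and with the rule
\begin{equation}\label{eq:rule}
q:=\sum_iq_i^-=\min\Big\{\sum_i\dem_i,\ \min_j\frac{\su_j}{p_j},\ Q\Big\},\qquad q_j^+=p_jq,\qquad q_i^-=\min\{\dem_i,\theta C_i\}\ \text{ for some }\theta\ge0.
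\end{equation}
Here $q_i^-$, $\dem_i$, $C_i$ are the flux, the demand and the capacity of an incoming arc, $q_j^+$, $\su_j$ are the flux and the supply of an outgoing arc, and $Q$ is the constant in \eqref{eq:Q}. Thus the merge and diverge rules of Daganzo \cite{Dag95} follow from looking ahead alone, and they do not depend on the kernel. The mass of every interval converges at the rate $\eps^{1/3}$, uniformly with respect to the kernel, the initial densities and the inflows (Theorem \ref{thm:main}). The network may contain cycles, and the data need not have bounded variation. At a vertex with one incoming arc the speed laws are arbitrary. At a vertex with several incoming arcs, these must agree up to scaling and the exit must be the bottleneck. Theorem \ref{thm:cross} shows that the last condition cannot be removed.

Inside an arc we use the monotonicity of the equation for the primitive, as in \cite{KP26}. This monotonicity is lost at a merge, where advancing the vehicles of one road delays those of the others. Moreover the solutions develop Dirac masses at the vertices, and we know nothing about the stability of the layer of width $\eps$ around a vertex. We avoid the study of this layer by means of two partial comparison principles. First, once the traffic on the outgoing arcs is regarded as given, all the incoming arcs solve the same monotone equation, so they can be compared \emph{with each other}. This determines how the flux is shared. Second, if the vehicles delivered by the other entries are added to the count of one incoming arc, the result is a \emph{supersolution} of the problem with a single entry. This determines the total flux. A stability theorem for approximate solutions of the local problem turns these two facts into an error estimate.

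Section \ref{sec:not} contains the assumptions and the notion of measure-valued solution. Section \ref{sec:loc} is devoted to the local problem and to its stability. In Section \ref{sec:arc} we estimate the nonlocal solution on one arc, and in Section \ref{sec:lim} we treat the vertices and prove the convergence theorem. In Section \ref{sec:ex} we discuss specific traffic models and the counterexample. Two auxiliary proofs are given in Appendix \ref{app}.

\section{Notations and definitions}\label{sec:not}
The network $\G$ is a finite oriented graph. Each arc $e_j$ is identified with $[0,L_j]$, or with $[0,\infty)$ if $L_j=\infty$. It starts at a vertex and, if bounded, ends at a different vertex. For a given vertex, $\Inc$ and $\Out$ are the sets of indices of the incoming and outgoing arcs. Every vertex is either a \emph{source}, with no incoming arc and one outgoing arc, or a \emph{junction}, where both sets are nonempty. A junction is a \emph{merge} if it has one outgoing arc and a \emph{diverge} if it has one incoming arc. At each junction we are given constants
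\[
p_j\in(0,1],\quad\sum_{j\in\Out}p_j=1,\qquad\alpha_{ij}\in(0,1]\qquad(i\in\Inc,\ j\in\Out).
\]
For the arc leaving a source we put $p_j=1$. The speed laws satisfy:
\begin{itemize}
\item[(H1)] $V_j:[0,\infty)\to[0,\infty)$ is Lipschitz continuous, nonincreasing and positive exactly on a bounded interval $[0,R_j)$. The flux $f_j(\rho)=\rho V_j(\rho)$ is concave on $[0,R_j]$ and has a unique maximum point $\br_j$.
\end{itemize}
We extend $f_j$ by zero to $\rho<0$ and fix $\bv>\max_j\Lip(f_j)$, so that $\bv>V_j(0)$. The capacity, the demand and the supply of $e_j$ are
\[
C_j=f_j(\br_j),\qquad\dem_j(\rho)=f_j(\min\{\rho,\br_j\}),\qquad\su_j(\rho)=f_j(\max\{\rho,\br_j\}).
\]
For $q\in[0,C_j]$, let $\rho_j^-(q)$ be the solution of $f_j(\rho)=q$ in $[0,\br_j]$. At each vertex we set $Q^{\rm out}=\min_{j\in\Out}C_j/p_j$ and define the \emph{capacity of the vertex} by
\begin{equation}\label{eq:Q}
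Q=\max\Big\{q\in[0,Q^{\rm out}]:\ q\le\su_i\Big(\sum_{j\in\Out}\alpha_{ij}\,\rho_j^-(p_jq)\Big)\ \text{ for all }i\in\Inc\Big\}.
\end{equation}
Note that $Q>0$, that $Q\le C_i$ for $i\in\Inc$, and that $Q=C_j$ at a source. The next two assumptions concern only the junctions with \emph{at least two} incoming arcs:
\begin{itemize}
\item[(H2)] the functions $V_i(C_i\,\cdot)$ and the numbers $\alpha_{ij}/C_i$ do not depend on $i\in\Inc$;
\item[(H3)] $Q=Q^{\rm out}$.
\end{itemize}
Both hold at a merge of identical roads with $\alpha_{ij}=1$.

For $0<\eps<\min_jL_j$, we denote by $\cK_\eps$ the set of Lipschitz continuous, nonincreasing functions $\eta:[0,\infty)\to[0,\infty)$ which have integral $1$ and vanish on $[\eps,\infty)$. By \emph{data} we mean initial densities $\rho_0^j\in L^1(e_j)$ with $0\le\rho^j_0\le R_j$ and, for each arc leaving a source, a finite nonnegative inflow measure $\sigma^j$ on $[0,T]$. We set
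\[
N_j^0(x)=\int_x^{L_j}\rho_0^j(y)\,dy,\qquad M_j=N_j^0(0).
\]

Dirac masses cannot be excluded from \eqref{eq:nl}. They appear when a source feeds a jammed arc, or when one exit of a diverge is jammed and another is empty. Since the one-sided kernel jumps at the origin, we must say how a mass acts on itself. We do so by numbering the vehicles of each arc from the front, with a label $n>0$, and letting each vehicle see those with a smaller label. Below, $X_j(t,n)$ is the position of vehicle $n$, while $A_j$ and $D_j$ count the arrivals on $e_j$ and the departures from it.

\begin{definition}\label{def:nl}
A solution to \eqref{eq:nl} is a family of maps $X_j:[0,T]\times(0,\infty)\to e_j$, nonincreasing in $n$, nondecreasing and $V_j(0)$-Lipschitz in $t$, and of nondecreasing functions $D_j$, with $D_j(0)=0$ and $D_j\equiv0$ on unbounded arcs, with the following properties. Set
\[
A_j(t)=M_j+p_j\sum_{i\in\Inc}D_i(t)\qquad\text{or}\qquad A_j(t)=M_j+\sigma^j([0,t]),
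\]
according as $e_j$ leaves a junction or a source. Let $m_t^j$ be the push-forward by $X_j(t,\cdot)$ of the Lebesgue measure on $(D_j(t),A_j(t)]$. Then:
\begin{enumerate}[i)]
\item $X_j(0,n)=\inf\{x\in e_j:N_j^0(x)<n\}$; $X_j(t,n)=L_j$ for $n<D_j(t)$; $X_j(t,n)=0$ for $n>A_j(t)$;
\item $\p_tX_i=V_i(W_i)$ for a.e.\ $(t,n)$ with $D_i(t)<n\le A_i(t)$, where
\[
W_i(t,n)=\int_{D_i(t)}^n\eta\big(X_i(t,n')-X_i(t,n)\big)\,dn'+\sum_j\alpha_{ij}\int_{e_j}\eta\big(L_i-X_i(t,n)+y\big)\,dm_t^j(y).
\]
\end{enumerate}
\end{definition}

We say that vehicle $n$ is \emph{on the arc} if $D_i(t)<n\le A_i(t)$. If $X_i(t,n)$ is not an atom of $m_t^i$, then $V_i(W_i)=v[m_t](X_i)$. Hence $m$ is the push-forward of the data along the flow of \eqref{eq:nl}, as in \cite{CDT}. The next result is proved in Appendix \ref{app}. We shall not need uniqueness, because our estimates hold for every solution.

\begin{proposition}\label{prop:ex}
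Assume {\rm(H1)}. For all data and all $\eta\in\cK_\eps$, problem \eqref{eq:nl} has a solution.
\end{proposition}

Throughout the paper $K,K',K_0,\dots$ are constants which depend only on $T$, $\G$, $V_j$, $p_j$, $\alpha_{ij}$. They never depend on the data, on $\eps$ or on $\eta$. The value of $K$ may change from line to line.

We conclude with the Lax--Hopf formula. For $\tau\ge0$ and $\xi\in\R$ let
\[
\ell_j(\tau,\xi)=\max_{0\le\rho\le R_j}\big(\tau f_j(\rho)-\rho\xi\big).
\]
This function is subadditive, nondecreasing in $\tau$, nonincreasing and $R_j$-Lipschitz in $\xi$. Moreover
\begin{equation}\label{eq:ell}
\begin{gathered}
\ell_j(\tau,0)=C_j\tau,\qquad\ell_j(\tau,\xi)\ge\max\{0,\ C_j\tau-\br_j\xi,\ -R_j\xi\},\\
\ell_j(\tau,\xi)=\max\{0,-R_j\xi\}\quad\text{if }|\xi|\ge\bv\tau.
\end{gathered}
\end{equation}
Let $\p_j(t)$ be the union of the initial line $\{0\}\times e_j$, the left side $[0,t]\times\{0\}$ and, if $L_j<\infty$, the right side $[0,t]\times\{L_j\}$.

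\begin{lemma}\label{lem:LH}
Let $g$ be bounded on $\p_j(T)$ and nondecreasing in time along the sides. Then
\[
u(t,x)=\inf_{(r,y)\in\p_j(t)}\big(g(r,y)+\ell_j(t-r,x-y)\big),\qquad(t,x)\in[0,T]\times\R,
\]
is Lipschitz continuous, and $0\le-\p_xu\le R_j$, $0\le\p_tu\le f_j(-\p_xu)$ a.e. The same holds if a side is omitted from $\p_j(t)$.
\end{lemma}
\begin{proof}
Let $t'\le t$. Replacing $r$ by $\min\{r,t'\}$ shows that $u(t',x)\le u(t,x)$. Subadditivity gives $u(t,x)\le u(t',x')+\ell_j(t-t',x-x')$. Hence $u$ is Lipschitz continuous and, at a point of differentiability, $\rho=-\p_xu\in[0,R_j]$ and $\p_tu\le\inf_\xi(\ell_j(1,\xi)+\rho\xi)$. This infimum equals $f_j(\rho)$ by concavity.
\end{proof}

\section{The local problem}\label{sec:loc}
In this section we define the limit problem and prove that it is stable under perturbations of the cumulative counts. By (H1), $f_j$ is constant on no subinterval of $[0,R_j]$. Therefore an entropy solution with values in $[0,R_j]$ has strong $L^1$ traces at the endpoints of $e_j$, see \cite{Pan}.

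\begin{definition}\label{def:loc}
A solution to the \emph{local problem} is a family of Kru\v zkov entropy solutions $\rho_j$ of $\p_t\rho_j+\p_xf_j(\rho_j)=0$ in $(0,T)\times(0,L_j)$, with values in $[0,R_j]$ and initial data $\rho_0^j$, such that:
\begin{enumerate}[i)]
\item at each junction \eqref{eq:rule} holds for a.e.\ $t$, where $q_i^-$ and $\dem_i$ are the flux and the demand of $\rho_i(t,L_i-)$, and $q_j^+$ and $\su_j$ are the flux and the supply of $\rho_j(t,0+)$;
\item at each source the queue $b_j(t)=\sigma^j([0,t])-\int_0^tq_j^+$ is nonnegative, and $q_j^+=\su_j$ a.e.\ on $\{b_j>0\}$.
\end{enumerate}
The associated measure is $m_t^j=\rho_j(t,\cdot)\,dx+b_j(t)\delta_0$, with $b_j=0$ if $e_j$ leaves a junction. The associated \emph{count} $N_j$ is defined by $\p_xN_j=-\rho_j$, $\p_tN_j=f_j(\rho_j)$, $N_j(0,\cdot)=N_j^0$.
\end{definition}

We rewrite this problem in terms of the counts, following Newell \cite{New}, Daganzo \cite{Dag05} and the link transmission model \cite{HPS,Jin15}. Let $N=(N_j)$ be any family of bounded functions on $[0,T]\times e_j$, nondecreasing in $t$, with $N_j(0,\cdot)=N_j^0$. We write $E_j=N_j(\cdot,0)$ and $D_j=N_j(\cdot,L_j)$, and we introduce the cumulative demand and supply
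\[
U_j(t)=\inf\big(N_j(r,y)+\ell_j(t-r,L_j-y)\big),\qquad Z_j(t)=\inf\big(N_j(r,y)+\ell_j(t-r,-y)\big).
\]
The first infimum is over the initial line and the left side of $\p_j(t)$, the second over the initial line and the right side. Thus $U_j-D_j$ measures the queue at the end of $e_j$, and $Z_j-E_j$ the room available at its entrance. At a junction and at a source we set, respectively,
\begin{align*}
Y&=\sum_{i\in\Inc}D_i,&F&=\min\Big\{\sum_{i\in\Inc}U_i,\ \min_{j\in\Out}\frac{Z_j-M_j}{p_j}\Big\},\\
Y&=E_j-M_j,&F&=\min\big\{\sigma^j([0,\cdot]),\ Z_j-M_j\big\}.
\end{align*}
By Lemma \ref{lem:LH}, $U_j$, $Z_j$ and $F$ are nondecreasing. Also $U_j(0)=0$ and $Z_j(0)=M_j$, so $F(0)=Y(0)=0$.

\begin{definition}\label{def:delta}
For $\delta\ge0$, such a family $N$ is a \emph{$\delta$-solution} if:
\begin{enumerate}[(a)]
\item $\big|N_j(t,x)-\inf_{(r,y)\in\p_j(t)}\big(N_j(r,y)+\ell_j(t-r,x-y)\big)\big|\le\delta$ on each arc;
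\item at each vertex, $|E_j-M_j-p_jY|\le\delta$ for $j\in\Out$, and $\big|Y(t)-\inf_{0\le r\le t}\big(F(r)+Q(t-r)\big)\big|\le\delta$;
\item at each junction, if $i,k\in\Inc$ and $U_i-D_i>\delta$ on $[s,t]$, then
\[
\frac{D_k(t)-D_k(s)}{C_k}\le\frac{D_i(t)-D_i(s)}{C_i}+\delta.
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:equiv}
The $0$-solutions are exactly the counts of the solutions to the local problem.
\end{proposition}

The proof is in Appendix \ref{app}. Condition (c) with $\delta=0$ is the processor sharing discipline of queueing theory, whose solution map is Lipschitz continuous \cite{DR}. Here we need more, since an error $\delta$ is allowed on each of arbitrarily many time intervals. The next lemma shows that these errors do not add up.

\begin{lemma}\label{lem:share}
Let $c_1,\dots,c_d>0$ have sum $1$ and let $\delta>0$. Let $x_i:[0,T]\to\R$ satisfy $x_i(0)=0$, $|\sum_ic_ix_i|\le\delta$ and $|x_i(t)-x_i(s)|\le|t-s|+\delta$. Assume that
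\begin{equation}\label{eq:share}
x_k>\delta\ \text{ and }\ x_i<-\delta\ \text{ on }[s,t]\quad\Longrightarrow\quad x_k(t)-x_k(s)\le x_i(t)-x_i(s)+\delta.
\end{equation}
Then $|x_i|\le K\delta$, where $K$ depends only on $c_1,\dots,c_d$.
\end{lemma}
\begin{proof}
Put $c=\min_ic_i$, $P^\pm=\sum_ic_i\max\{\pm x_i,0\}$ and $P=\sup P^+$. Then $|P^+-P^-|\le\delta$. Let $a_l=(c/2)^lP/2$. It is enough to prove $a_d\le14\delta/c$, so suppose the contrary.

Choose $t$ with $P^+(t)\ge P-\delta$. One of the $d+1$ intervals $[a_{l+1},a_l)$, $0\le l\le d$, contains none of the numbers $|x_i(t)|$. Let $a=a_l$ and $I^\pm=\{i:\pm x_i(t)\ge a\}$. Both sets are nonempty, because $P^\pm(t)\ge P-2\delta\ge P/2$. All other indices satisfy $|x_i(t)|<ca/2$.

Consider the inequalities $\pm x_i>\delta$, $i\in I^\pm$, and take $s<t$ slightly larger than the supremum of the times in $[0,t]$ at which one of them fails. Then all of them hold on $[s,t]$, and $|x_k(s)|\le3\delta$ for some $k\in I^+\cup I^-$. If $k\in I^+$, then \eqref{eq:share} gives $x_i(s)\le x_i(t)-a+4\delta$ for every $i\in I^-$. Hence
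\[
P+\delta\ge P^-(s)\ge P^-(t)-\frac{ca}2+c(a-4\delta)\ge P-6\delta+\frac{ca}2,
\]
which contradicts $a>14\delta/c$. If $k\in I^-$, the same computation applies to $I^+$ and $P^+$.
\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
Let $N$ and $\tilde N$ be $\delta$-solutions, for data such that $|N_j^0-\tilde N_j^0|\le\delta$ and $|\sigma^j([0,t])-\tilde\sigma^j([0,t])|\le\delta$ everywhere. Then $|N_j-\tilde N_j|\le K\delta$ on $[0,T]\times e_j$ for all $j$.
\end{proposition}
\begin{proof}
We may assume $\delta>0$. Let $\tau=\min\{T,\min_jL_j/\bv\}$. By the last property in \eqref{eq:ell} and the monotonicity of $E_j$ and $D_j$, the infima which define $U_j(t)$ and $Z_j(t)$ can be restricted to $r\le\max\{t-\tau,0\}$.

Suppose that all the differences $E_j-\tilde E_j$ and $D_j-\tilde D_j$ are bounded by $K\delta$ on $[0,t_0]$, as is the case for $t_0=0$. Then $U_j-\tilde U_j$, $Z_j-\tilde Z_j$ and $F-\tilde F$ are bounded by $K\delta$ up to time $t_0+\tau$. By (b), so are $Y-\tilde Y$ and $E_j-\tilde E_j$.

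At a junction let $x_i=(D_i-\tilde D_i)/C_i$, so that $|\sum_iC_ix_i|\le K\delta$. By (a), $0\le D_i(t)-D_i(s)\le C_i(t-s)+\delta$ and $D_i\le U_i+\delta$, and likewise for $\tilde D_i$. If $K$ is large enough, $x_i<-K\delta$ therefore implies $U_i-D_i>\delta$, and $x_k>K\delta$ implies $\tilde U_k-\tilde D_k>\delta$. Adding (c) for $N$ to (c) for $\tilde N$ with $i$ and $k$ exchanged, we obtain \eqref{eq:share} with $K\delta$ in place of $\delta$. Lemma \ref{lem:share} gives $|D_i-\tilde D_i|\le K\delta$ up to time $t_0+\tau$.

We reach $T$ in at most $T/\tau+1$ steps. Finally (a) extends the bound to the interior of the arcs.
\end{proof}

\section{The nonlocal problem on an arc}\label{sec:arc}
In this section we assume only (H1). We fix $\eta\in\cK_\eps$ and a solution to \eqref{eq:nl}, and we show that its count
\[
N_j(t,x)=D_j(t)+m_t^j\big(\{y\in e_j:y>x\}\big)
\]
almost satisfies the Lax--Hopf formula. The notation of Section \ref{sec:loc} refers from now on to this family, and we drop the index $j$ when possible. We put
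\[
h=\eps^{1/3},\qquad H=\bv h,\qquad\zeta=\min\big\{h/\eta(0),\ \eps\min_jR_j\big\},
\]
and we take $\eps\le\eps_0$, where $\eps_0$ is small and depends on the same quantities as $K$. In particular $\eps\le h^2\le H/2$ and $4H<\min_jL_j$.

For $x<L$, $N(t,x)$ is the Lebesgue measure of $\{n:X(t,n)>x\}$, so that
\[
n<N(t,x)\ \Longrightarrow\ X(t,n)>x\ \Longrightarrow\ n\le N(t,x).
\]
Hence $N(0,\cdot)=N^0$, $N$ is nondecreasing in $t$ and nonincreasing in $x$, and
\begin{equation}\label{eq:speed}
N(t+\tau,x)\le N(t,x-\bv\tau)\qquad\text{for }\bv\tau\le x\le L.
\end{equation}
The Dirac mass at the entrance of the arc is $A-E$.

\begin{lemma}\label{lem:mass}
For $0\le a<b\le L_j$ we have
\begin{equation}\label{eq:dens}
N_j(t,a)-N_j(t,b)\le R_j(b-a+\eps).
\end{equation}
If $e_j$ leaves a junction, then
\begin{equation}\label{eq:atom}
0\le M_j+p_jY-E_j\le K\eps.
\end{equation}
\end{lemma}
\begin{proof}
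Let $W^0$ be the first integral in the definition of $W$. We claim that $W^0(t,n)\le R$ for a.e.\ $n>D(t)$ with $X(t,n)>0$. While a vehicle is at rest its $W^0$ cannot increase, because the vehicles ahead move forward or leave. If it has never moved, the claim follows from $\rho_0\le R$. Otherwise let $s>0$ be the first time at which it reaches $X(t,n)$. There are times $r_k\uparrow s$ at which $V(W(r_k,n))>0$, hence $W^0(r_k,n)<R$. Since
\[
W^0(t,n)\le W^0(r_k,n)+n\Lip(\eta)\big(X(t,n)-X(r_k,n)\big),
\]
the claim follows.

Letting $n\uparrow N(t,\max\{x,0\})$ and using the monotonicity of $\eta$, we get
\[
\int_{\{y>\max\{x,0\}\}}\eta(y-x)\,dm_t(y)\le R\qquad\text{for all }x<L.
\]
Integration over $x\in(a-\eps,b)$ gives \eqref{eq:dens}. By \eqref{eq:speed} and \eqref{eq:dens}, the jumps of $D$ are at most $R\eps$.

To prove \eqref{eq:atom}, let $a_*=2\eps\max_{i\in\Inc}R_i/\alpha_{ij}$ and suppose $A_j(t)\ge E_j(t)+a_*$. Let $t_0$ be the infimum of the times $r$ with $A_j(r)\ge E_j(t)+a_*$. For $r\in(t_0,t]$ the Dirac mass $A_j(r)-E_j(r)$ is at least $a_*$. Since $\eta(0)\ge1/\eps$, there is $z\in(0,\eps)$ with $\eta(z)\ge1/(2\eps)$. During $(t_0,t]$ the vehicles of $e_i$ in $[L_i-z,L_i]$ have $W_i\ge R_i$ and are at rest, so $N_i(\cdot,L_i-z/2)$ is constant. By \eqref{eq:dens} and the bound on the jumps, $D_i(t)\le D_i(t_0-)+3R_i\eps$, where $D_i(0-)=0$. Therefore $A_j(t)\le A_j(t_0-)+K\eps\le E_j(t)+a_*+K\eps$.
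\end{proof}

The count may be discontinuous. We compare it with smooth barriers by following single vehicles.

\begin{lemma}\label{lem:bar}
Let $\Omega=[s,t]\times([a,b]\cap e)$, with $0\le a<b\le L$, and let $\phi\in C^1(\Omega)$.
\begin{enumerate}[i)]
\item Let $S$ be a nondecreasing function of time and let $\p_x\phi\le0$. Assume $N+S\ge\phi$ at time $s$ and on the side $x=a$. If $a=0$, the latter condition may be replaced by $A+S\ge\phi(\cdot,0)$. Assume that $\p_t\phi+V(W)\p_x\phi\le0$ at $(r,X(r,n))$ whenever vehicle $n$ is on the arc, $a\le X(r,n)\le b$ and $n+S(r)<\phi(r,X(r,n))$. Then $N+S\ge\phi$ in $\Omega$.
\item Let $\p_t\phi\ge0$, and assume $N\le\phi$ at time $s$ and on the side $x=a$. Assume that $\p_t\phi+V(W)\p_x\phi\ge0$ at $(r,X(r,n))$ whenever vehicle $n$ is on the arc, $a<X(r,n)<b$ and $n>\phi(r,X(r,n))$. Then $N\le\phi$ in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
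We choose labels in the set of full measure for which the equation of motion holds at a.e.\ time.

i) Suppose $N(r_1,x)+S(r_1)<\phi(r_1,x)$ and take $n$ slightly larger than $N(r_1,x)$. Then $X(r_1,n)\le x$, and
\[
g(r)=n+S(r)-\phi\big(r,\max\{X(r,n),a\}\big)
\]
satisfies $g(s)\ge0>g(r_1)$. By the condition on the side $x=a$, at the times $r\le r_1$ with $g(r)<0$ the vehicle is on the arc and lies in $[a,b]$. At a.e.\ such time the Lipschitz function $g-S$ has nonnegative derivative. Since $S$ is nondecreasing, $g$ cannot become negative, a contradiction.

ii) Suppose $N(r_1,x)>\phi(r_1,x)$. We may assume $a<x<b$, since $N$ is nonincreasing in $x$. Take $n$ strictly between the two values. Then $n>\phi(s,x)\ge N(s,x)$, so $X(r_2,n)=x$ for some $r_2\in[s,r_1]$. The function $g(r)=n-\phi(r,X(r,n))$ is positive at $r_2$. Let $r_0=\inf\{r\ge s:X(r,n)>a\}$. If $X(r_0,n)=a$, then $n\le N(r,a)\le\phi(r,a)$ for $r>r_0$. Otherwise $r_0=s$ and $n\le N(s,y)\le\phi(s,y)$ for $a\le y<X(s,n)$. In both cases $g(r_0)\le0$. But on $(r_0,r_2)$ we have $g'\le0$ a.e.\ where $g>0$, a contradiction.
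\end{proof}

We say that a vehicle as in i) or ii) \emph{violates} the barrier. To estimate its speed, let $\mm(z)$ be the weighted mass ahead of vehicle $n$ within distance $z$. If the vehicle is at $x\in e_i$, then
\begin{equation}\label{eq:mz}
\mm(z)=\begin{cases}n-N_i(t,x+z),&x+z<L_i,\\ n-D_i(t)+\sum_j\alpha_{ij}\big(A_j(t)-N_j(t,x+z-L_i)\big),&x+z>L_i.\end{cases}
\end{equation}
By Fubini's theorem $W=\int_0^\eps\mm(z)|\eta'(z)|\,dz$, while $\int z|\eta'|\,dz=1$ and $\zeta\int|\eta'|\,dz\le h$. Since $V$ is nonincreasing and Lipschitz continuous, for $0\le\rho\le K$ we obtain
\begin{equation}\label{eq:cons}
\begin{aligned}
\mm(z)\le z(\rho+Kh)+K\zeta\ \text{ a.e.\ in }(0,\eps)\quad&\Longrightarrow\quad\rho V(W)\ge f(\rho)-K'h,\\
\mm(z)\ge z(\rho-Kh)-K\zeta\ \text{ a.e.\ in }(0,\eps)\quad&\Longrightarrow\quad\rho V(W)\le f(\rho)+K'h.
\end{aligned}
\end{equation}
All our barriers will have bounded first derivatives, with $|\p_x\phi|\le K$ and $\p_x\phi$ Lipschitz in $x$ with constant $Kh^{-2}$. Thus $\p_x\phi$ varies by at most $Kh$ over a distance $\eps$. Consider a vehicle at $x\le L-\eps$ which violates a lower barrier. If $N+S\ge\phi-\zeta$ on $[x,x+\eps]$, the first line of \eqref{eq:cons} applies with $\rho=-\p_x\phi(t,x)$. In the same way the second line applies to an upper barrier, if $N\le\phi+\zeta$ on $[x,x+\eps]$ and $\rho\ge0$.

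\begin{remark}[Continuation]\label{rem:cont}
When proving finitely many barrier inequalities which hold at the initial time, we may assume that they all hold up to an error $\zeta$. It suffices to check that, if they hold exactly up to time $t_1$, they hold with error $\zeta$ up to time $t_1+\tau$, where $\tau>0$ does not depend on $t_1$.

For lower barriers this is clear, since $N+S$ is nondecreasing in time. For upper barriers, \eqref{eq:speed} gives an error at most $\zeta/2$ for $x\ge a+\bv\tau$. By monotonicity in $x$, it remains to know that $N\le\phi+\zeta/2$ at $x=a$. This is automatic if the barrier is \emph{steep}, that is, if $-\p_x\phi\ge3R$ on $[a,a+\eps]$. Indeed \eqref{eq:dens} then gives
\[
N(t,a)\le N(t,a+\eps)+2R\eps\le\phi(t,a+\eps)+\zeta+2R\eps\le\phi(t,a),
\]
which is also the side condition of Lemma \ref{lem:bar} ii).
\end{remark}

\begin{proposition}\label{prop:arc}
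There is $K_0$ such that, with $\omega(\tau)=K_0h(\tau+h)$, the following holds on each arc.
\begin{enumerate}[i)]
\item For all $r\le t$ and $x,y\in e$,
\begin{equation}\label{eq:up}
N(t,x)\le N(r,y)+\ell(t-r,x-y)+\omega(t-r).
\end{equation}
\item For all $(t,x)$ there is $(r,y)\in\p(t)$ such that
\begin{equation}\label{eq:low}
N(t,x)\ge N(r,y)+\ell(t-r,x-y)-\omega(t-r).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
i) Let
\[
\ell^h(\tau,\xi)=\max_{0\le\rho\le R}\Big(\tau f(\rho)-\rho\xi-\frac{h^2}2(\rho-\br)^2\Big).
\]
The maximum point $\rho^*(\tau,\xi)$ is unique. It is nonincreasing and $h^{-2}$-Lipschitz in $\xi$, and it equals $\br$ at $\xi=0$. The function $\ell^h$ is $C^1$, with $\p_\tau\ell^h=f(\rho^*)$ and $\p_\xi\ell^h=-\rho^*$, and $|\ell^h-\ell|\le Kh^2$. Let $y'$ be the point of $[2h^2,L-2h^2]$ closest to $y$, and set
\begin{gather*}
\psi(x)=\frac{3R}{2h^2}\Big((2h^2-x)_+^2+(x-L+2h^2)_+^2\Big),\\
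\phi(t,x)=N(r,y)+\ell^h(t-r,x-y')+\psi(x)+\gamma(t-r+h),
\end{gather*}
where $\gamma=K'h$ with $K'$ large. By \eqref{eq:dens}, $N\le\phi$ at time $r$. The barrier is steep at $x=0$.

Put $\rho=-\p_x\phi=\rho^*-\psi'$. Then $\rho^*$ lies between $\br$ and $\rho$, so $\p_t\phi\ge f(\rho)+\gamma$. Consider a violating vehicle at $x$. If $\rho\le0$, the inequality in Lemma \ref{lem:bar} ii) is obvious. If $\rho>0$, then $x<L-h^2\le L-\eps$, and the inequality follows from \eqref{eq:cons} and Remark \ref{rem:cont}. Hence $N\le\phi$ on $[r,T]\times e$. This gives \eqref{eq:up}, because $\psi\le Kh^2$.

ii) Let $\gamma=K'h$ and let $u$ be given by Lemma \ref{lem:LH} with $g(r,y)=N(r,y)+\gamma r$. Extend $u$ by $u(0,\cdot)$ to negative times. Let $u^h$ be its convolution with a smooth probability density of width $h^2$ which involves only earlier times. By Jensen's inequality $\p_tu^h\le f(-\p_xu^h)$. Moreover $0\le-\p_xu^h\le R$, $|u^h-u|\le Kh^2$ and $|\p_x^2u^h|\le Kh^{-2}$, with $K$ independent of $K'$.

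We have $u\le N+\gamma t$ on $\p(T)$, hence $u\le N+\gamma t+R\eps$ for $L-\eps\le x\le L$. If $K'$ is large, $\phi=u^h-\gamma(t+h)$ therefore lies below $N$ for $t=0$, for $x=0$ and for $x\ge L-\eps$. By \eqref{eq:cons} and Remark \ref{rem:cont}, Lemma \ref{lem:bar} i) applies on $[0,L-\eps]$ with $S=0$. Thus $N\ge u-\gamma t-Kh^2$ everywhere, and we choose $(r,y)$ which attains the infimum up to $h^2$.
\end{proof}

When the queue or the available room is large enough, the count near the corresponding endpoint is determined by the flow through that endpoint.

\begin{lemma}\label{lem:side}
There is $K_1$ such that the following holds for $0\le z\le2H$. If $U(t)-D(t)>K_1h$, then for some $r\in[0,t]$
\begin{equation}\label{eq:end}
N(t,L-z)\ge D(r)+\ell(t-r,-z)-\omega(t-r).
\end{equation}
If $Z(t)-E(t)>K_1h$, then for some $r\in[0,t]$
\begin{equation}\label{eq:ent}
N(t,z)\ge E(r)+\ell(t-r,z)-\omega(t-r).
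\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{eq:low} at $x=L-z$. If $(r,y)$ is not on the right side, then
\[
U(t)-\omega(T)\le N(t,L-z)\le D(t)+R(z+\eps),
\]
which is impossible for large $K_1$. Similarly, if the point given by \eqref{eq:low} at $x=z$ is not on the left side, then $Z(t)-Rz-\omega(T)\le N(t,z)\le E(t)$.
\end{proof}

\section{The nonlocal-to-local limit}\label{sec:lim}
This section is devoted to the main result of the paper.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. For all data the local problem has a unique solution $m$, with count $N$. There are $\eps_0,K>0$, depending only on $T$, $\G$, $V_j$, $p_j$, $\alpha_{ij}$, with the following property. Let $\eps\le\eps_0$ and $\eta\in\cK_\eps$, and let $m^\eps$ be any solution to \eqref{eq:nl} with the same data, with count $N^\eps$. Then
\[
|N_j^\eps(t,x)-N_j(t,x)|\le K\eps^{1/3},\qquad|m_t^{\eps,j}(I)-m_t^j(I)|\le K\eps^{1/3}
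\]
for every $t\in[0,T]$, every arc $e_j$, every $x\in e_j$ and every interval $I\subset e_j$.
\end{theorem}

We shall prove that the nonlocal count, which we still denote by $N$, is a $Kh$-solution. We fix a vertex and place it at $x=0$: in this section the incoming arcs are parametrized by $[-L_i,0]$, so that $D_i=N_i(\cdot,0)$.

We begin with the sharing of the flux. Assume (H2) and let $i,k\in\Inc$. We divide labels and counts by the capacities:
\[
\hat N_i=N_i/C_i,\qquad\hat D_i=D_i/C_i,\qquad\hat X_i(t,n)=X_i(t,C_in).
\]
Then $\hat V=V_i(C_i\,\cdot)$, $\hat R=R_i/C_i$ and $\hat\ell=\ell_i/C_i$ do not depend on $i$, and all incoming arcs obey the same equation
\begin{equation}\label{eq:same}
\p_t\hat X_i(t,n)=\hat V\Big(\int_{\hat D_i(t)}^n\eta\big(\hat X_i(t,n')-\hat X_i(t,n)\big)\,dn'+B\big(t,\hat X_i(t,n)\big)\Big).
\end{equation}
Here $B(t,x)=\sum_j(\alpha_{ij}/C_i)\int\eta(y-x)\,dm_t^j(y)$. All we need about $B$ is that it does not depend on $i$ and is Lipschitz continuous in $x\le0$, uniformly in $t$.

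\begin{lemma}[Comparison of two entries]\label{lem:two}
Assume {\rm(H1)} and {\rm(H2)}. Let $s\le t$ and $c_0\in\R$. If $\hat N_k\le\hat N_i+c_0$ on $\{s\}\times[-H,0]$ and on the possibly empty set $[s,t-h]\times\{-H\}$, then $\hat D_k(t)\le\hat D_i(t)+c_0+3\hat R\eps$.
\end{lemma}
\begin{proof}
Let $c=c_0+3\hat R\eps$ and suppose $\hat D_i(t)<\hat D_k(t)-c$. For $\hat D_i(s)<n<\hat D_k(t)-c$ we pair vehicle $n$ of $e_i$ with vehicle $n+c$ of $e_k$. Note that $n+c>\hat D_k(s)\ge0$ and $\hat X_k(t,n+c)=0$. Consider the gap between the two vehicles and the time interval
\[
G_n(r)=\hat X_i(r,n)-\hat X_k(r,n+c),\qquad J_n=\{r\in[s,t]:\ n>\hat D_i(r),\ \hat X_k(r,n+c)>-H\}.
\]
We claim that $G_n>0$ on $J_n$ for a.e.\ $n$. This is a contradiction, since for $n>\hat D_i(t)$ we have $t\in J_n$ and $G_n(t)\le0$.

\emph{Step (i): The initial gap.} Let $J_n\ne\emptyset$, $r_n=\inf J_n$ and $x_n=\hat X_k(r_n,n+c)$. If $x_n>-H$, then $r_n=s\in J_n$. If $x_n=-H$, then $r_n\le t-H/\hat V(0)<t-h$. In both cases $(r_n,x_n)$ is a limit of points $(r,x)$ at which the hypothesis applies, with $r\in J_n$ and $x<\hat X_k(r,n+c)$. At such a point $n+c\le\hat N_k(r,x)\le\hat N_i(r,x)+c_0$. By \eqref{eq:dens},
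\[
\hat D_i(r)<n\le\hat N_i(r,x)-3\hat R\eps<\hat N_i\big(r,\min\{x+\eps,0\}\big).
\]
Hence $x+\eps<0$ and $\hat X_i(r,n)>x+\eps$. In the limit we obtain $G_n(r_n)\ge\eps$.

\emph{Step (ii): The gaps do not close.} Suppose that $G_n>0$ on $J_n\cap[s,t_1]$ for a.e.\ $n$. By Step (i) this holds for $t_1=s$. Let $r\in J_n\cap[s,t_1]$. For a.e.\ $n'\in(\hat D_i(r),n)$ we have $r\in J_{n'}$ and $G_{n'}(r)>0$. Thus vehicle $n'+c$ has not left $e_k$, and
\[
0\le\hat X_k(r,n'+c)-\hat X_k(r,n+c)\le\hat X_i(r,n')-\hat X_i(r,n)+G_n(r).
\]
The functions $\eta$ and $\hat V$ are nonincreasing, and $\eta$, $\hat V$, $B(r,\cdot)$ are Lipschitz continuous. Therefore \eqref{eq:same} yields $G_n'\ge-\Lambda G_n$ a.e.\ on $J_n\cap[s,t_1]$. The constant $\Lambda$ depends on $\eta$ and on the total mass, but not on $n$ or $t_1$. It follows that $G_n\ge\eps e^{-\Lambda T}$ there. Since the gaps are $\bv$-Lipschitz, they remain positive up to time $t_1+\eps e^{-\Lambda T}/(2\bv)$. Finitely many such steps prove the claim.
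\end{proof}

\begin{proposition}[Sharing of the flux]\label{prop:fair}
Assume {\rm(H1)} and {\rm(H2)}. If $U_i-D_i>K_1h$ on $[s,t]$, then $\Delta=\hat D_k-\hat D_i$ satisfies $\Delta(t)\le\Delta(s)+Kh$.
\end{proposition}
\begin{proof}
Let $t'\in[s,t]$, and let $r\le t'$ be given by \eqref{eq:end} on $e_i$ at time $t'$, with $z=H$. If $r\ge s$, we use \eqref{eq:up} on $e_k$ from the point $(r,0)$. The terms $\hat\ell$ cancel, and
\begin{equation}\label{eq:f1}
(\hat N_k-\hat N_i)(t',-H)\le\Delta(r)+K'h(t'-r+h).
\end{equation}
If $r<s$, we use $\hat\ell(t'-r,-H)\ge t'-r$ and $\hat D_i(s)\le\hat D_i(r)+s-r+Kh$. They give $\hat N_i(t',-H)\ge\hat D_i(s)+t'-s-Kh$. By \eqref{eq:up}, $\hat N_k(t',-H)\le\hat D_k(s)+t'-s+Kh$. Hence
\begin{equation}\label{eq:f2}
(\hat N_k-\hat N_i)(t',-H)\le\Delta(s)+K'h.
\end{equation}
By \eqref{eq:dens}, the bound \eqref{eq:f2} also holds on $\{s\}\times[-H,0]$. Define
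\[
P(t')=\max\Big\{K'h,\ \sup_{s\le r\le t'}\big(\Delta(r)-\Delta(s)-K'h(r-s)\big)\Big\},
\]
with $P(t')=K'h$ for $t'<s$. By \eqref{eq:f1} and \eqref{eq:f2}, Lemma \ref{lem:two} applies on $[s,t']$ with
\[
c_0=\Delta(s)+K'h(t'-s)+P(t'-h).
\]
Since $P$ is nondecreasing, we get $P(t')\le P(t'-h)+3\hat R\eps$ for all $t'\le t$. Therefore $P(t)\le K'h+3\hat R\eps(T/h+1)\le Kh$.
\end{proof}

We turn to the total flux, for which we need barriers extending across the junction. Fix \emph{one} incoming arc $e_i$ and let $S=Y-D_i$ be the number of vehicles delivered by the other ones. The only property of $S$ that we use is that it is nondecreasing. We compare $N_i+S$ and $N_j-M_j$, $j\in\Out$, with
\begin{equation}\label{eq:jb}
\phi_i(t,x)=c(t)+\int_x^0\kappa_i(y)\,dy,\qquad\phi_j(t,x)=p_jc(t)-\int_0^x\kappa_j(y)\,dy.
\end{equation}
The function $c$ is affine. Each profile $\kappa_i,\kappa_j$ takes values in $[0,K]$, is continuous, is affine for $|x|\le h^2$ and is constant for $|x|\ge h^2$.

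\begin{lemma}\label{lem:jc}
Let vehicle $n$ be on the arc $e_i$ at $x\in[-H,0]$, and let $\rho=\kappa_i(x)$.
\begin{enumerate}[i)]
\item Suppose $\sum_j\alpha_{ij}\kappa_j(0)\le\kappa_i(0)$. If $n+S<\phi_i(t,x)$, $N_i+S\ge\phi_i-\zeta$ on $[-H,0]$ and $N_j-M_j\ge\phi_j-\zeta$ on $[0,H]$, then $\rho V_i(W_i)\ge f_i(\rho)-Kh$.
\item Suppose $\sum_j\alpha_{ij}\kappa_j(0)\ge\kappa_i(0)$ and $S=0$. If $n>\phi_i(t,x)$, $N_i\le\phi_i+\zeta$ on $[-H,0]$ and $N_j-M_j\le\phi_j+\zeta$ on $[0,H]$, then $\rho V_i(W_i)\le f_i(\rho)+Kh$.
\end{enumerate}
\end{lemma}
\begin{proof}
We check the hypothesis of \eqref{eq:cons}. Only the case $y=x+z>0$ is new. Let $\lambda=\sum_j\alpha_{ij}p_j\le1$. Since $A_j=M_j+p_jY$ and $Y=N_i(t,0)+S$, formula \eqref{eq:mz} becomes
\[
\mm(z)=(n+S)-(1-\lambda)\big(N_i(t,0)+S\big)-\sum_j\alpha_{ij}\big(N_j(t,y)-M_j\big).
\]
All terms after the first have nonpositive coefficients. In case i) we therefore obtain
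\[
\mm(z)\le\int_x^0\kappa_i+\sum_j\alpha_{ij}\int_0^y\kappa_j+K\zeta\le z(\rho+Kh)+K\zeta.
\]
In case ii) the inequalities, and the signs of the errors, are reversed.
\end{proof}

\begin{proposition}[Total flux]\label{prop:total}
Assume {\rm(H1)} and {\rm(H3)}. At every vertex and for all $t\in[0,T]$,
\[
\Big|Y(t)-\inf_{0\le r\le t}\big(F(r)+Q(t-r)\big)\Big|\le Kh.
\]
\end{proposition}
\begin{proof}
\emph{Step (i): Upper bound.} By \eqref{eq:up} and \eqref{eq:atom}, and since $E_j\le A_j$ at a source, we have $Y\le F+Kh$. It is therefore enough to prove
\begin{equation}\label{eq:cap}
Y(t)-Y(s)\le Q(t-s)+Kh,\qquad s\le t.
\end{equation}
If $Q=Q^{\rm out}$, this follows from \eqref{eq:up} at the entrance of an outgoing arc, together with \eqref{eq:atom} if the vertex is a junction. Otherwise, by (H3), there is exactly one incoming arc $e_i$. If $Q=C_i$ we use \eqref{eq:up} again.

In the remaining case $Q<\min\{Q^{\rm out},C_i\}$, and equality holds in \eqref{eq:Q} at $q=Q$. Hence $k_j=\rho_j^-(p_jQ)$ and $k=\sum_j\alpha_{ij}k_j$ satisfy $\br_i<k<R_i$ and $f_i(k)=Q$. In \eqref{eq:jb}, let $\kappa_i$ go from $k$ at the vertex to $3R_i$, and let $\kappa_j$ go from $k_j$ to $0$. Then $f_i(\kappa_i)\le Q$ and $f_j(\kappa_j)\le p_jQ$. Take
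\[
c(t)=Y(s)+Q(t-s)+K'h(t-s+h)
\]
with $K'$ large. At time $s$ we have $N_i\le\phi_i$ on $[-H,0]$, by \eqref{eq:dens}, and $N_j-M_j\le p_jY\le\phi_j$ on $e_j$.

The barrier $\phi_i$ is steep at $-H$. On $e_j$, a bound at $x=0$ is inherited from the bound on $e_i$, because $N_j(t,0)-M_j\le p_jN_i(t,0)$. A bound on $[0,H]$ extends to all of $e_j$, because $\phi_j$ is constant in $x$ beyond $h^2$. Thus Remark \ref{rem:cont} applies. Lemmas \ref{lem:jc} ii) and \ref{lem:bar} ii) give $N_i\le\phi_i$ on $[-H,0]$. Then \eqref{eq:cons} and Lemma \ref{lem:bar} ii) give $N_j-M_j\le\phi_j$ on $[0,H]$. In particular $Y\le c$, which proves \eqref{eq:cap}.

\emph{Step (ii): The counts near a junction with a queue.} Let $Q'=Q-K_2h>0$, where $K_2\ge K_0/\min_jp_j$ will be fixed in Step (iii), and let
\[
g(t)=\inf_{0\le r\le t}\big(Y(r)-Q'r\big).
\]
Fix $t_0$, and set $I=[t_0,t_0+h]\cap[0,T]$ and $c_0(t)=g(t_0)+Q't$. Then $Y\ge c_0$ on $[0,t_0]$. Assume that
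\begin{equation}\label{eq:busy}
F(t_0)-Y(t_0)>K_3h.
\end{equation}
By \eqref{eq:up}, $D_i$ and $E_j$ increase by at most $Kh$ on $I$, while $U_i$ and $Z_j$ do not decrease. If $K_3$ is large, there is therefore $i\in\Inc$ with $U_i-D_i>K_1h$ on $I$, and $Z_j-E_j>K_1h$ on $I$ for all $j\in\Out$. With this $i$ and $S=Y-D_i$, we claim that
\begin{equation}\label{eq:near}
N_i(t,-z)+S(t)\ge c_0(t)+\br_iz-Kh^2,\qquad N_j(t,z)-M_j\ge p_jc_0(t)-\br_jz-Kh^2
\end{equation}
for $t=t_0$, $0\le z\le2H$, and also for $t\in I$, $H\le z\le2H$.

Indeed, by Lemma \ref{lem:side}, the monotonicity of $S$ and \eqref{eq:atom}, the left-hand sides are at least
\[
Y(r)+\ell_i(t-r,-z)-\omega(t-r)\qquad\text{and}\qquad p_jY(r)+\ell_j(t-r,z)-\omega(t-r)-K\eps,
\]
each for some $r\le t$. If $r\le t_0$, we use $Y(r)\ge c_0(r)$, the bound $\ell(\tau,\xi)\ge C\tau-\br\xi$, and the inequalities $C_i-K_0h\ge Q'$, $C_j-K_0h\ge p_jQ'$. If $r>t_0$, then $z\ge\bv h$, $\omega(t-r)\le2K_0h^2$ and $Y(r)\ge c_0(t)-Qh$. In this case we use
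\[
\ell_i(t-r,-z)\ge R_iz\ge\br_iz+C_ih,\qquad\ell_j(t-r,z)\ge0\ge C_jh-\br_jz.
\]
In both cases \eqref{eq:near} follows.

\emph{Step (iii): One time step.} We show that \eqref{eq:busy} implies
\begin{equation}\label{eq:step}
g(t)\ge g(t_0)-K'h^2\qquad\text{for }t\in I.
\end{equation}
Consider first a junction. In \eqref{eq:jb}, let $\kappa_j$ go from $k_j=\rho_j^-(p_jQ)$ at the vertex to $\br_j$, and let $\kappa_i$ go from $\max\{\br_i,\sum_j\alpha_{ij}k_j\}$ to $\br_i$. By \eqref{eq:Q},
\[
f_i(\kappa_i)\ge Q,\qquad f_j(\kappa_j)\ge p_jQ.
\]
Take $c=c_0-K'h^2$. If $K'$ is large, \eqref{eq:near} shows that $N_i+S\ge\phi_i$ and $N_j-M_j\ge\phi_j$ for $t=t_0$, $|x|\le2H$, and for $t\in I$, $H\le|x|\le2H$. By Remark \ref{rem:cont} we may assume that these inequalities hold with error $\zeta$ for $t\in I$, $|x|\le2H$.

We have $\p_t\phi_i=Q-K_2h$ and $\p_t\phi_j=p_j(Q-K_2h)$. The constants in Lemma \ref{lem:jc} i) and in \eqref{eq:cons} do not depend on $K_2$. Hence, for $K_2$ large, every violating vehicle in $|x|\le H$ satisfies the inequality required by Lemma \ref{lem:bar} i). That lemma gives $N_i+S\ge\phi_i$ on $I\times[-H,0]$, and in particular $Y\ge c$. Thus $A_j-M_j\ge\phi_j(\cdot,0)$, and the same lemma gives $N_j-M_j\ge\phi_j$ on $I\times[0,H]$. This closes the continuation argument, and $Y\ge c$ yields \eqref{eq:step}.

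At a source we use only $\phi_j$, with $\kappa_j\equiv\br_j$. The second inequality in \eqref{eq:near} holds with the same proof. If $K_3\ge C_j$, then \eqref{eq:busy} gives $A_j-M_j\ge F(t_0)\ge c$ on $I$. Lemma \ref{lem:bar} i) yields $Y=N_j(\cdot,0)-M_j\ge c$, and \eqref{eq:step} follows again.

\emph{Step (iv): Lower bound.} If \eqref{eq:busy} fails, the monotonicity of $Y$ gives
\[
g(t)\ge\min\{g(t_0),\ F(t_0)-Q't_0-Kh\}\qquad\text{for }t\in I.
\]
We apply this inequality or \eqref{eq:step} for $t_0=0,h,2h,\dots$. Since $g(0)=F(0)=0$, induction gives
\[
g(t)\ge\inf_{0\le r\le t}\big(F(r)-Q'r\big)-Kh-K'h^2(T/h+1).
\]
As $Y(t)\ge g(t)+Q't$ and $Q-Q'=K_2h$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The count $N^\eps$ of any solution to \eqref{eq:nl} is a $K\eps^{1/3}$-solution. Indeed, (a) is Proposition \ref{prop:arc}, (b) follows from \eqref{eq:atom} and Proposition \ref{prop:total}, and (c) is Proposition \ref{prop:fair}.

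By Proposition \ref{prop:ex} there are such counts for a sequence $\eps\to0^+$. By Proposition \ref{prop:stab} they converge uniformly to a family $N$. Conditions (a) and (b) pass to the limit. Then $U_i-D_i$ is continuous by Lemma \ref{lem:LH}, so it has a positive minimum on any compact interval where it is positive. Hence (c) passes to the limit too. Thus $N$ is a $0$-solution and, by Proposition \ref{prop:equiv}, it is the count of a solution to the local problem.

Proposition \ref{prop:stab} gives uniqueness and the estimate for $N^\eps-N$. The estimate for the measures follows from $m_t^j([0,x])=A_j(t)-N_j(t,x)$, which holds for both problems.
\end{proof}

\begin{remark}
If the initial densities are supported in a fixed bounded set, an integration by parts gives the same rate in the bounded Lipschitz norm used in \cite{CDT}. Moreover $K$ depends neither on $\Lip(\eta)$ nor on $\eta(0)$. Hence the estimate is inherited by every pointwise limit of counts whose kernels approximate a discontinuous one, such as $\eps^{-1}\chi_{[0,\eps]}$. We do not claim that the exponent $1/3$ is optimal.
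\end{remark}

\section{Applications to traffic flow and a counterexample}\label{sec:ex}
We first describe the limit for some specific models.

\emph{Identical roads.} Suppose that all arcs have the same speed law, that every junction is a merge or a diverge, and that $\sum_j\alpha_{ij}=1$ as in \cite{CDT}. The argument of $\su_i$ in \eqref{eq:Q} is then at most $\br$. Hence $Q=C$ at every vertex, and (H2), (H3) hold. At a diverge, \eqref{eq:rule} becomes $q=\min\{\dem_i,\min_j\su_j/p_j\}$. At a merge of $e_1$ and $e_2$ into $e_3$ it becomes
\[
q_1^-=\min\big\{\dem_1,\max\{\su_3-\dem_2,\su_3/2\}\big\},\qquad q_2^-=\min\big\{\dem_2,\max\{\su_3-\dem_1,\su_3/2\}\big\}.
\]
These are the rules of \cite{Dag95} with equal priorities. An intersection with an arbitrary turning matrix belongs to this class if it is drawn with turning lanes of positive length.

\emph{Unequal priorities.} Let arcs with speed laws $V(\rho/c_i)$, $c_i\ge1$, merge into an arc with speed law $V$, and let $\alpha_{ij}=c_i/\max_kc_k$. Then (H2), (H3) hold, and the limit is Daganzo's merge with priorities $c_i/\sum_kc_k$. Every positive vector of priorities arises in this way.

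\emph{Different free speeds.} The velocity field of \cite[Section 5]{CDT}, with a constant free speed $v_j$ on each arc, corresponds to $V_j(\rho)=\max\{v_j-\rho,0\}$ and $\sum_j\alpha_{ij}=1$. Here $\rho_j^-(q)\le\sqrt q$ and $\br_i=\sqrt{C_i}$, so $Q=\min\{Q^{\rm out},\min_iC_i\}$. Theorem \ref{thm:main} covers all diverges, and all merges whose entries have a common free speed not smaller than that of the exit.

\emph{A change of road.} Let $e_1$ be followed by $e_2$ only, with $\alpha_{12}=1$ and arbitrary speed laws satisfying (H1). The limit is a conservation law with discontinuous flux, and $Q$ is its flux limiter in the sense of \cite{IM}. If $f_1(k)=f_2(k)$ for some $k$ with $\br_1<k<\br_2$, then $Q=f_1(k)<\min\{C_1,C_2\}$. In this case looking ahead lowers the capacity of the junction below that of both roads.

\medskip
We now show that (H3) cannot be dropped, even for identical roads. Two arcs $e_1,e_2$ of length $1$ leave two sources and meet at a junction with two unbounded exits $e_3,e_4$. We take $T=1$ and
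\begin{equation}\label{eq:cross}
f_j(\rho)=\min\{\rho,2-\rho\}\ \text{ on }[0,2],\qquad p_3=\tfrac23,\quad p_4=\tfrac13,\qquad\alpha_{ij}=\tfrac12.
\end{equation}
Then (H1) and (H2) hold, while $Q\le1<3/2=Q^{\rm out}$.

\begin{theorem}\label{thm:cross}
Consider the network \eqref{eq:cross}. For every $\eps<1$ and every $\eta\in\cK_\eps$ there are data such that:
\begin{enumerate}[i)]
\item problem \eqref{eq:nl} with kernel $\eta$ has a solution with $D_1(1)=15/16$;
\item all solutions with the same data and with kernels in $\cK_{\eps'}$ satisfy $D_1(1)\le7/8+o(1)$ as $\eps'\to0^+$.
\end{enumerate}
Consequently the nonlocal counts do not converge uniformly with respect to the data, whatever limit is proposed.
\end{theorem}
\begin{proof}
Choose $\tau>0$ such that $1/(2\tau)$ is an integer and $\tau\eta(0)\le1/16$. Let $\chi$ be the $2\tau$-periodic function equal to $1$ on $[0,\tau)$ and to $0$ on $[\tau,2\tau)$. We take no inflow, empty exits, $\rho_0^1=a:=15/16$ and $\rho_0^2(x)=\chi(1-x)$.

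i) Let all vehicles move with speed $1$. The density on an exit $e_j$ is then $p_j(a+\chi(t-x))$ for $x<t$. The densities on $e_1,e_2,e_4$ are at most $1$, and so is the weighted density $(\rho_3+\rho_4)/2$ seen from the entries. Hence $W_j\le1$ for $j=1,2,4$. On $e_3$, an interval of length $z$ has mass at most $\frac23((a+\frac12)z+\tau)$, so $W_3\le\frac23(a+\frac12+\tau\eta(0))\le1$. Since $V=1$ on $[0,1]$, this motion is a solution, and $D_1(1)=a$.

ii) Let $h=(\eps')^{1/3}$. Lemma \ref{lem:mass} and Propositions \ref{prop:arc} and \ref{prop:fair} do not use (H3). The first two give
\[
D_1(t)-D_1(s)\le t-s+Kh,\qquad Y(t)-Y(s)\le\tfrac32(t-s)+Kh,\qquad D_2\le U_2+Kh.
\]
Since $\ell(t,\xi)=\max\{t-\xi,0\}$ for $\xi\ge0$, we have $U_2(t)=\int_0^t\chi$ on $[0,1]$.

Consider an interval $[s,s+\tau]$ in whose interior $\chi=1$. Let $r$ be the supremum of the times in it at which $U_2-D_2\le K_1h$, and let $r=s$ if there are none. Then
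\[
D_2(r)-D_2(s)\ge r-s-Kh\ge D_1(r)-D_1(s)-Kh.
\]
On $(r,s+\tau]$, Proposition \ref{prop:fair} bounds the increment of $D_1$ by that of $D_2$ plus $Kh$. Therefore
\[
2\big(D_1(s+\tau)-D_1(s)\big)\le Y(s+\tau)-Y(s)+Kh\le\tfrac32\tau+Kh.
\]
On an interval where $\chi=0$, $D_1$ increases by at most $\tau+Kh$. Summing over all the intervals, we obtain $D_1(1)\le\frac12(\frac34+1)+Kh/\tau$.
\end{proof}

\begin{remark}
Theorem \ref{thm:cross} does not exclude convergence for each fixed datum when (H3) fails. That question remains open, as do the cases of entries which do not satisfy (H2) and of turning fractions which depend on time or on the incoming arc.
\end{remark}

\appendix
\section{Proofs of the results of Sections \ref{sec:not} and \ref{sec:loc}}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
We use an explicit scheme with time step $\Delta$ and $t_k=k\Delta$. Given $X_j^\Delta(t_k,\cdot)$, let $D_j^\Delta$ be the measure of $\{n:X_j^\Delta(t_k,n)=L_j\}$. Compute $A_j^\Delta$ and $W_j^\Delta$ at time $t_k$ as in Definition \ref{def:nl}, and keep these three quantities constant on $[t_k,t_{k+1})$. The vehicles with $n\le A_j^\Delta$ and $X_j^\Delta(t_k,n)<L_j$ move according to
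\[
X_j^\Delta(t,n)=\min\big\{L_j,\ X_j^\Delta(t_k,n)+(t-t_k)V_j(W_j^\Delta(t_k,n))\big\},\qquad t_k\le t\le t_{k+1},
\]
and the others stay at rest. The total mass $\sum_j(A_j^\Delta-D_j^\Delta)$ is at most $\bar M=\sum_jM_j+\sum_j\sigma^j([0,T])$.

If two moving vehicles $n<n'$ are at distance $d$, then $W_j^\Delta(n')\ge W_j^\Delta(n)-\bar M\Lip(\eta)d$. Hence the scheme preserves the order of the vehicles as soon as $\Delta\bar M\Lip(\eta)\Lip(V_j)\le1$ for all $j$. A vehicle which enters $e_j$ needs a time at least $L_j/\bv$ to leave it. By induction on time intervals of fixed length, $A_j^\Delta$ and $D_j^\Delta$ are therefore bounded on $[0,T]$ uniformly in $\Delta$.

By Helly's theorem and the Lipschitz bound in $t$, along a subsequence $D_j^\Delta\to D_j$ and $X_j^\Delta\to X_j$ everywhere. Moreover $A_j^\Delta(t)\to A_j(t)$ except for countably many $t$, and $\limsup A_j^\Delta(t)\le A_j(t)$ for all $t$. This gives property i). Since $\eta$ is continuous, dominated convergence gives $W_j^\Delta\to W_j$ for a.e.\ $(t,n)$ with $D_j(t)<n<A_j(t)$. For a.e.\ $n$, the derivative $\p_tX_j^\Delta$ equals $V_j(W_j^\Delta)$ when $D_j^\Delta<n\le A_j^\Delta$ and vanishes otherwise, except during the one step in which the vehicle reaches $L_j$. The graphs of $D_j$ and $A_j$ are null sets. We can therefore pass to the limit in the integrated equation, which gives ii).
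\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
We use the following classical facts. Let $N_j$ be Lipschitz continuous and nondecreasing in $t$, with $0\le-\p_xN_j\le R_j$. Then three properties are equivalent:
\begin{itemize}
\item $\rho_j=-\p_xN_j$ is an entropy solution inside the arc and $\p_tN_j=f_j(\rho_j)$ a.e.;
\item $N_j$ is a viscosity solution of $\p_tN_j=f_j(-\p_xN_j)$ inside the arc;
\item $N_j$ is given by the Lax--Hopf formula in terms of its own boundary values, that is, (a) holds with $\delta=0$.
\end{itemize}
For the first equivalence see \cite{KR} and, for Lipschitz fluxes, \cite[Section 3]{KP26}; it is local by finite speed of propagation. For the second see \cite{Lio,Dag05}. By Lemma \ref{lem:LH}, every $0$-solution has the required regularity. We may thus assume these three properties and compare the vertex conditions. We have $D_j\le U_j$ and $E_j\le Z_j$. Since the traces are strong, $D_j'=q_j^-$ and $E_j'=q_j^+$.

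\emph{Step (i): Demand and supply.} We claim that, a.e.\ in time,
\begin{equation}\label{eq:dich}
\dem_j=\begin{cases}C_j&\text{if }D_j<U_j,\\ q_j^-&\text{if }D_j=U_j,\end{cases}\qquad\qquad\su_j=\begin{cases}C_j&\text{if }E_j<Z_j,\\ q_j^+&\text{if }E_j=Z_j.\end{cases}
\end{equation}
We drop the index. The trace $\rho(\cdot,L-)$ is the $L^1$ limit of $(N(\cdot,L-z)-D)/z$ as $z\to0^+$.

If $D(t)<U(t)$ and $z$ is small, the minimum in (a) at $(t,L-z)$ is attained on the right side. By \eqref{eq:ell}, $N(t,L-z)\ge D(r)+C(t-r)+\br z\ge D(t)+\br z$. So the trace is at least $\br$, and $\dem=C$.

If $D(t)=U(t)$, let $(r,y)$ attain the minimum in $U(t)$. For $\xi\ge0$ the maximum in $\ell(\tau,\xi)$ is attained in $[0,\br]$. If $y<L$, it follows that $N(t,L-z)\le U(t)+\br z$ for small $z$. So the trace is at most $\br$, and $\dem=q^-$. If $y=L$, then $r=0$ and $D(t)=Ct$. Hence $D'=C$ on $(0,t)$, and $q^-=C=\dem$ at a.e.\ such $t$.

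The proof for the supply is the same. One finds $N(t,z)\ge E(t)-\br z$ if $E(t)<Z(t)$. If $E(t)=Z(t)$, one finds either $N(t,z)\le E(t)-\br z$ or $E(t)=M+Ct$.

\emph{Step (ii): Condition {\rm(b)}.} The identity $Y(t)=\inf_{r\le t}(F(r)+Q(t-r))$ is equivalent to
\begin{equation}\label{eq:sko}
Y\le F,\qquad Y'\le Q\ \text{ a.e.},\qquad Y'=Q\ \text{ a.e.\ on }\{Y<F\}.
\end{equation}
Indeed, the identity gives the two inequalities, and it gives right derivative $Q$ wherever $Y<F$, because $F$ is nondecreasing. For the converse, integrate $Y'=Q$ from $\sup\{r\le t:Y(r)=F(r)\}$ to $t$.

Consider a junction. The identity $E_j-M_j=p_jY$ means $q_j^+=p_jq$, with $q=Y'$. It implies $Y\le F$ and $q\le\min\{\sum_i\dem_i,\min_j\su_j/p_j\}$. By \eqref{eq:dich}, this minimum is at least $Q$ a.e.\ on $\{Y<F\}$ and equals $q$ a.e.\ on $\{Y=F\}$. Hence \eqref{eq:sko} is equivalent to the first equation in \eqref{eq:rule}. At a source, \eqref{eq:dich} shows in the same way that \eqref{eq:sko} is equivalent to Definition \ref{def:loc} ii).

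\emph{Step (iii): Condition {\rm(c)}.} With $\delta=0$, this condition says that $q_i^-/C_i=\max_kq_k^-/C_k$ a.e.\ on the open set $\{D_i<U_i\}$. If it holds, \eqref{eq:dich} gives $q_i^-=\min\{\dem_i,\theta C_i\}$ with $\theta=\max_kq_k^-/C_k$. Conversely, the last equation in \eqref{eq:rule} gives $q_k^-/C_k\le\min\{1,\theta\}=q_i^-/C_i$ a.e.\ on $\{D_i<U_i\}$.
\end{proof}

\end{document}
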